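# The exact rate of spot volatility estimation in smooth diffusion models, with an application to trading intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spot volatility is usually estimated at the rate $n^{-1/4}$, or $n^{-1/8}$ under microstructure noise. We show that these are the first members of an infinite sequence of optimal rates. To every smooth diffusion model we attach an integer $k$, its *depth*. It is the first order in the stochastic Taylor expansion of the spot covariance at which a shock appears that is not carried by the observed prices and trading intensity. In every model of depth $k$, the smallest attainable error is of exact order $n^{-k/(2k+2)}$ without noise and $n^{-k/(4k+4)}$ with noise. The lower bound holds for the Bayes estimator, which knows the model and sees the whole sample. The upper bound is attained in real time by a single estimator, which knows neither the model nor its depth. For $k\ge2$ we also estimate the leverage effect, the volatility of volatility and the volatility–intensity covariation at these rates. Finally we answer a question of Stoltenberg, Mykland and Zhang: when intensity explains volatility up to a residual of size $\delta$, the optimal rate under noise is $\max(n^{-1/6},\delta^{1/2}n^{-1/8})$.

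## 1. Introduction

Much of high-frequency inference starts from an estimate of spot volatility. With $n$ observations and semimartingale volatility, the standard error of such an estimate is of order $n^{-1/4}$, and of order $n^{-1/8}$ under microstructure noise (Foster and Nelson, 1996; Aït-Sahalia and Jacod, 2014; Figueroa-López and Wu, 2020). These rates agree with minimax theory for Hölder functions at exponent $1/2$ (see Munk and Schmidt-Hieber, 2010; Reiß, 2011). Estimators of the leverage effect and of the volatility of volatility have the same rates (Wang and Mykland, 2014; Vetter, 2015; Li, Liu and Zhang, 2022). Yet some processes that move with volatility, such as the price and the intensity of trading, are seen far more accurately than volatility itself. This paper determines how much they can help.

The question was raised by Stoltenberg, Mykland and Zhang (2019, Section 4.4). Having found a strong correlation between the volatility $\sigma^2$ and the trading intensity $\lambda$, they write
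$$d\sigma_t^2=\beta_t\,d\lambda_t+dZ_t .\tag{1.1}$$
They propose to combine a spot estimator with an estimate of $\int\beta\,d\lambda$ when $Z$ is small, and leave the analysis open. They also suggest that a solution might carry over to leverage and volatility of volatility.

A rough calculation shows what to expect. Suppose that the data provide $N$ nearly unbiased readings of $\sigma^2$, each with an error of order one. Here $N=n$ without noise and $N\approx\sqrt n$ with noise. Averaging over a window of length $h$ gives an error $(Nh)^{-1/2}+h^{1/2}$, which is at best $N^{-1/4}$. If $Z=0$ and $\beta$ is a semimartingale, a local regression on $\lambda$ reduces the second term to $h$, and the error to $N^{-1/3}$. If $\beta$ is in turn driven by observed processes, one can add their iterated integrals as regressors, and so on. The gains stop when an unobserved shock is met. We call the order at which this happens the depth of the model.

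Our main result, Theorem 3.1, says that the depth determines the optimal rate in each individual smooth model:

| depth | 1 | 2 | 3 | $k$ |
|---|---|---|---|---|
| exact observations | $n^{-1/4}$ | $n^{-1/3}$ | $n^{-3/8}$ | $n^{-k/(2k+2)}$ |
| noisy prices at random times | $n^{-1/8}$ | $n^{-1/6}$ | $n^{-3/16}$ | $n^{-k/(4k+4)}$ |

Knowledge of the model does not improve the rate, and neither does access to future observations.

Faster rates are known in special situations. The closest work is Dahlhaus and Tunyavetchakit (2016). They write volatility as the product of intensity and a smoother tick-time volatility, both deterministic in their asymptotic theory, and obtain improved rates. When volatility is a fixed function of the price, it can be estimated by regression in space (Hoffmann, 1999). The optimal filters of Nelson and Foster (1994), like the small-noise filters of Picard (1986), concern the analogue of depth one. Liu (2026) proves that $n^{-1/4}$ is minimax for leverage and volatility of volatility over nonparametric classes in which the correlation is bounded away from $\pm1$. We know of no earlier classification of the rates, or of lower bounds for general degenerate models.

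Several of our tools are borrowed. The expansions are those of Kloeden and Platen (1992) and Gubinelli (2004). Regression on iterated integrals goes back to Levin, Lyons and Ni (2013); see Horvath et al. (2026) for recent statistical theory. We use it locally in time, along one path that is itself observed with error. The design is controlled by an argument in the spirit of Norris (1986), and adaptation is by exponential weights (Cesa-Bianchi and Lugosi, 2006). The lower bound builds on the relation between causal estimation error and mutual information (Duncan, 1970; Zakai and Ziv, 1972). In our setting it takes the following form. The success of our real-time estimator shows that the data hold little information on the hidden shocks, and this limits every other estimator.

Section 2 describes the setting, defines depth, and gives the estimator and its upper bounds. Section 3 contains the main theorem and the estimators of quadratic covariations. Section 4 returns to (1.1). The longer proofs are in the appendices.

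## 2. The setting and the estimator

### 2.1. Model and data

Time runs over $[0,T]$ with $T=1$. A random quantity is $\mathcal O(x)$ if its $L^p$ norm is at most $C_px$ for every $p<\infty$. Constants never depend on $n$, on time indices or on window lengths. By Hölder's inequality, $\mathcal O(x)\mathcal O(y)=\mathcal O(xy)$.

**Condition 1.** The $d$-dimensional process $G$ has a nonrandom initial value and satisfies $dG_t=\mu_t\,dt+c_t^{1/2}dW_t$. The drift $\mu$ is bounded, $\underline cI\le c_t\le\bar cI$ for constants $0<\underline c\le\bar c$, and $c_u-c_s=\mathcal O(|u-s|^{1/2})$.

The target is the spot covariance matrix $c$, and $\theta$ denotes any one of its entries. We consider two observation schemes.

**(E)** *Exact observations.* We see $G$ at the times $j/n$. Put $N=n$.

**(T)** *Trades.* Here $G=(X,\log\lambda)$, where $X$ is the efficient log-price, so that $c^{11}=\sigma^2$. Given all latent processes, trades form a Poisson process with intensity $n\lambda_t$. For each trade we see its time $t$ and the price $X_t+\epsilon$. The errors $\epsilon$ are i.i.d., centred, independent of everything else, and have all moments. For lower bounds we also assume that the Kullback–Leibler divergence satisfies $\mathrm{KL}(\mathcal L(\epsilon)\,\|\,\mathcal L(\epsilon+x))\le Cx^2$, as it does for Gaussian noise. Put $N=\lfloor\sqrt n\rfloor$.

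Constant intensity is covered by dropping the second coordinate. The filtration $(\mathcal F_t)$ contains the past of both the latent processes and the data. Let $\Delta=1/N$. Integer subscripts refer to the grid: $G_j$ is the value at time $j\Delta$, and $E_j$ is conditional expectation given $\mathcal F_j$. The interval $((j-1)\Delta,j\Delta]$ is called step $j$.

We reduce the data of step $j$ to a reading $\hat G_j$ of $G$ and a reading $\xi_j$ of $c$. In scheme (E),
$$\hat G_j=G_j,\qquad \xi_j=\Delta^{-1}(G_j-G_{j-1})(G_j-G_{j-1})^\top .$$
In scheme (T), split the step into four equal cells. For a cell with $\nu$ trades, let $g$ be the pair consisting of the mean observed price and $\log(4\nu/(n\Delta))$, with $g=0$ if $\nu=0$. If $g_1,\dots,g_4$ are these pairs, set
$$\hat G_j=g_4,\qquad \xi_j=\text{the symmetric part of }4\Delta^{-1}(g_3-g_2)(g_4-g_1)^\top .$$
This combines pre-averaging (Jacod et al., 2009) with the noise correction of Zhou (1996).

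**Lemma 2.1.** *Under Condition 1, in both schemes, $\zeta_j=\hat G_j-G_j$ and $\xi_j$ satisfy*
$$\zeta_j=\mathcal O(\Delta^{1/2}),\quad E_{j-1}\zeta_j=\mathcal O(\Delta),\quad \xi_j=\mathcal O(1),\quad E_{j-1}\xi_j=c_{j-1}+\mathcal O(\Delta^{1/2}).$$

*Proof.* See Appendix A. ∎

The risk of an estimator $\tilde\theta$, and likewise of a matrix estimator $\tilde c$, is
$$\mathcal R(\tilde\theta)=\Delta\sum_{j=1}^{N-1}E|\tilde\theta_j-\theta_j|^2 .$$
An estimator is *real-time* if $\tilde\theta_j$ uses only the data up to time $j\Delta$.

### 2.2. Depth

Put $G^0_t=t$. The letter $0$ has weight two and the letters $1,\dots,d$ have weight one. The weight $|v|$ of a word is the sum of the weights of its letters. Iterated Itô integrals are defined by
$$S^\emptyset_{s,u}=1,\qquad S^{v\ell}_{s,u}=\int_s^uS^v_{s,t}\,dG^\ell_t .$$
They satisfy $S^v_{s,u}=\mathcal O((u-s)^{|v|/2})$. Our upper bounds for $\theta$ need only the following condition, in which $k\ge1$, and $\delta\in[0,1]$ may depend on $n$.

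**Condition 2** (with parameters $k,\delta$). There are adapted processes $\theta^v=\mathcal O(1)$ such that, for $s\le u$,
$$\theta_u=\sum_{|v|<k}\theta^v_sS^v_{s,u}+\mathcal O\big(\delta(u-s)^{1/2}+(u-s)^{k/2}\big).$$

For the exact rates we consider Markov models.

**Condition 3** (Smooth model). The process $U=(G,H)$ has a nonrandom initial value and solves
$$dG=\mu(U)\,dt+c(U)^{1/2}dW,\qquad dH=\mu^H(U)\,dt+\Gamma(U)\,dG+\Psi(U)\,dB .$$
Here $W$ and $B$ are independent Brownian motions, all coefficients are bounded with bounded derivatives of all orders, and $c\ge\underline cI$.

The hidden state $H$ may have any finite dimension, and $\Psi$ may be degenerate or zero. The form of the second equation is no restriction, since it is obtained by regressing $dH$ on $dG$. Condition 3 implies Condition 1.

Give each coordinate of $B$ a *hidden letter* $\mathsf b$ of weight one, and write $G^{\mathsf b}$ for that coordinate. From now on $v$ denotes a word without hidden letters, unless stated otherwise. Itô's formula defines differential operators $L_\ell$ by
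$$dF(U)=\sum_\ell L_\ell F(U)\,dG^\ell ,$$
where the sum is over all letters, hidden or not. For a word $w=w_1\cdots w_p$, put $L_w=L_{w_1}\cdots L_{w_p}$.

**Definition 2.2.** The *depth* of a smooth scalar or matrix function $F$ is the least value of $1+|v|$ such that, for some hidden letter $\mathsf b$, the process $L_{\mathsf bv}F(U)$ is not indistinguishable from zero on $[0,T]$. If there is no such word, the depth is infinite. The depth of the model is the depth of $c$.

Suppose that $F$ and its derivatives are bounded and that $F$ has depth at least $k$. Then
$$F(U_u)=\sum_{|v|\le k}L_vF(U_s)S^v_{s,u}+\sum_{\mathsf b}\sum_{|v|=k-1}L_{\mathsf bv}F(U_s)S^{\mathsf bv}_{s,u}+\mathcal O\big((u-s)^{(k+1)/2}\big).\tag{2.1}$$
To see this, apply Itô's formula to $F$, then to each integrand, and continue until the weight exceeds $k$. The integrands $L_{\mathsf bv}F(U)$ with $|v|<k-1$ vanish. What remains is a finite sum of iterated integrals of weight greater than $k$, with bounded innermost integrands. In particular, an entry of $c$ of depth at least $k$ satisfies Condition 2 with $\delta=0$.

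**Example 2.3.** Volatility with a Brownian shock of its own has depth one. If $d\sigma^2=\beta^\top dG+b\,dt$ and $\beta$ has a shock of its own, then $\sigma^2$ has depth two. If the first hidden shock is in $b$, the depth is three. Models without hidden shocks have infinite depth. This is the structure of local volatility models, and of the Markovian path-dependent models of Hobson and Rogers (1998) and Guyon and Lekeufack (2023).

Every finite depth occurs. Take $d=1$, $\mu=0$, $H^1=B$, $dH^{p+1}=\sin(H^p)\,dG$ and $c=2+\sin H^k$. Each of $L_0$ and $L_1$ moves at most one place down the chain, and $L_1^{k-1}c$ depends on $H^1$. The depth is therefore $k$.

### 2.3. Local regression on iterated sums

Fix an order $K\ge0$, a window length $m\ge1$ and a starting index $i\ge1$ with $i+m\le N$. Put $h=m\Delta$ and $\hat G^0_q=q\Delta$. Define
$$\hat S^\emptyset_{i,j}=1,\qquad \hat S^{v\ell}_{i,j}=\sum_{q=i+1}^j\hat S^v_{i,q-2}\,(\hat G^\ell_q-\hat G^\ell_{q-1}),$$
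where empty sums are zero. The lag of two steps keeps the integrand from being correlated with the errors in the increment. With $x_q=(h^{-|v|/2}\hat S^v_{i,q})_{|v|\le K}$, and with $\xi^\theta$ the entry of $\xi$ corresponding to $\theta$, let
$$\hat V=\frac1m\sum_{q=i}^{i+m-1}x_qx_q^\top,\qquad \hat\gamma=\hat V^{-1}\frac1m\sum_{q=i}^{i+m-1}x_q\,\xi^\theta_{q+1}.\tag{2.2}$$
We set $\hat\gamma=0$ if the least eigenvalue $\lambda_{\min}(\hat V)$ is below $m^{-1/4}$. The *fitted path* is $q\mapsto\hat\gamma^\top x_q$.

The real-time estimator $\hat\theta_j(m,K)$ is the fitted value at $j$ from the window with $i=j-m$. For $2\le j\le m$ we replace $m$ by $j-1$, and for $j\le1$ the estimator is zero. Write
$$r_N(k,\delta)=\max\big(N^{-k/(2k+2)},\,\delta^{1/2}N^{-1/4}\big),\qquad m_*=\big\lceil\min\big(N^{k/(k+1)},\,N^{1/2}/\delta\big)\big\rceil .$$

**Theorem 2.4** (Upper bound). *Assume Conditions 1 and 2, and let $K\ge k-1$. For $m<j\le N$,*
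$$\hat\theta_j(m,K)-\theta_j=\mathcal O\big(m^{-1/2}+\delta h^{1/2}+h^{k/2}\big).$$
*Consequently, for every $p$,*
$$\Delta\sum_{j=0}^{N}\|\hat\theta_j(m_*,K)-\theta_j\|_p^2\le C_p\,r_N(k,\delta)^2 .\tag{2.3}$$

*Proof.* See Appendix C. ∎

The tuning parameters can be removed. Let $\hat\theta^\alpha$ run through the estimators $\hat\theta(m,K)$ with $m\le N$ and $K\le\log\log N$, each clipped to $[-\log N,\log N]$. Let $M_j$ be the smallest power of two that is at least $\max(\log N,|\xi^\theta_1|,\dots,|\xi^\theta_j|)$. Define the real-time estimator
$$\check\theta_j=\sum_\alpha w^\alpha_j\hat\theta^\alpha_j,\qquad w^\alpha_j\propto\exp\Big\{-\frac1{8M_j^2}\sum_{1\le q<j:\,M_q=M_j}(\xi^\theta_{q+1}-\hat\theta^\alpha_q)^2\Big\},$$
with weights that sum to one. Applying this to each entry gives $\check c$.

**Theorem 2.5** (Adaptation). *Under Condition 1, $\mathcal R(\check\theta)\le C\,r_N(k,\delta)^2$ for every $(k,\delta)$ for which Condition 2 holds. The constant depends only on $k$, the noise law, the initial value of $G$ and the constants in the two conditions.*

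*Proof.* See Appendix C. ∎

## 3. Optimality theory

### 3.1. The exact rate in each model

**Theorem 3.1** (Depth determines the rate). *Consider a fixed smooth model of depth $k<\infty$, observed under (E) or (T). There is a constant $C$ such that, for all large $n$,*
$$C^{-1}N^{-k/(k+1)}\le\inf_{\tilde c}\mathcal R(\tilde c)\le\mathcal R(\check c)\le CN^{-k/(k+1)}.$$
*The infimum is over all functions of the whole sample, including those that depend on the model. The same bounds hold for each entry of $c$ whose own depth is $k$. If the model has infinite depth, then $\mathcal R(\check c)=O(N^{-1+\varepsilon})$ for every $\varepsilon>0$.*

The lower bound rests on the next proposition. There the model may depend on $n$, provided that the bounds in Condition 3 and the initial value do not.

**Proposition 3.2.** *Assume Condition 3. Let $m\to\infty$, $h=m\Delta\to0$ and $r=m^{-1/2}$. Suppose that the following hold.*

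*(i) Some real-time estimator satisfies $\sum_{j=0}^{N-1}\|\hat c_j-c_j\|_4^2\le C/h$.*

*(ii) For a fixed $k$, there are adapted, uniformly bounded processes $\theta^v$ and $a=(a^{\mathsf bv})$ such that, in $L^2$ and uniformly in $0\le u-s\le h$,*
$$\theta_u=\sum_{|v|\le k}\theta^v_sS^v_{s,u}+r\sum_{\mathsf b}\sum_{|v|<k}a_s^{\mathsf bv}\,h^{-|\mathsf bv|/2}S^{\mathsf bv}_{s,u}+o(r).$$

*(iii) For some $\kappa>0$, we have $P(|a_s|\ge\kappa)\ge\kappa$ for all $s$ in a fixed interval and all large $n$.*

*Then $\liminf_n r^{-2}\inf_{\tilde\theta}\mathcal R(\tilde\theta)>0$.*

*Proof.* See Appendix D. ∎

*Proof of Theorem 3.1.* The upper bounds follow from (2.1) and Theorem 2.5. For the lower bound, let $\theta$ be an entry of depth $k$. At least one such entry exists. Take $m=\lceil N^{k/(k+1)}\rceil$, so that $h^{k/2}/r\to1$.

All entries of $c$ have depth at least $k$, so (2.3) gives (i). The expansion (2.1) gives (ii), with $a_s^{\mathsf bv}=r^{-1}h^{k/2}L_{\mathsf bv}\theta(U_s)$ for $|v|=k-1$ and the other $a^{\mathsf bv}$ equal to zero. One of the continuous processes $L_{\mathsf bv}\theta(U)$ does not vanish, which gives (iii). ∎

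Hypothesis (i) concerns the whole matrix, because any entry of $c$ could reveal information on the hidden shocks. An entry that is deeper than the model still has the faster upper bound of Theorem 2.5.

### 3.2. Leverage, volatility of volatility and other covariations

Suppose that the model has depth at least $k\ge2$, and put $\beta_t=(L_\ell\theta(U_t))_{1\le\ell\le d}$. Then
$$[\theta,G]_T=\int_0^Tc_t\beta_t\,dt,\qquad[\theta,\theta]_T=\int_0^T\beta_t^\top c_t\beta_t\,dt .$$
The regression estimates $\beta$ as a by-product, but with an error that is larger by a factor $h^{-1/2}$. We remove the loss by a one-step correction computed on the following window.

Take $m=\lceil N^{k/(k+1)}\rceil$ and $K=k-1$. For $1\le j<N$, run (2.2) with $i=\max(j-m,1)$. Let $\hat\pi_{j,q}$ be the fitted path of $\theta$, and let $\hat c_j$ be the matrix of fitted values at $j$. Put
$$\hat\theta^v=h^{-|v|/2}\hat\gamma_v,\qquad \hat\beta^\ell_j=\sum_{|v|\le k-2}\hat\theta^{v\ell}\hat S^v_{i,j}.$$
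Choose a polynomial $w$ with $\int_0^1w(x)x^p\,dx=1\{p=1\}$ for $p=1,\dots,k$. For $m<j\le N-m$, define
$$\eta_j=\frac1{hm}\sum_{q=0}^{m-1}w(q/m)\,(\hat G_{j+q}-\hat G_j)\,(\xi^\theta_{j+q+1}-\hat\pi_{j,j+q}),$$
and let $\eta_j=0$ otherwise.

**Theorem 3.3** (Covariations). *In a smooth model of depth at least $k\ge2$, under (E) or (T),*
$$\Big\|\Delta\sum_j(\hat c_j\hat\beta_j+\eta_j)-[\theta,G]_T\Big\|_2+\Big\|\Delta\sum_j\hat\beta_j^\top(\hat c_j\hat\beta_j+2\eta_j)-[\theta,\theta]_T\Big\|_2\le CN^{-k/(2k+2)} .$$
*In scheme (T), the same rate holds for $[\theta,\lambda]_T$ if the second coordinate of each summand in the first estimator is multiplied by $\hat\lambda_j$, the exponential of the second coordinate of $\hat G_j$.*

*Proof.* See Appendix E. ∎

## 4. Volatility and intensity

We return to (1.1) under scheme (T). Exact spanning is a strong assumption, so we allow a residual whose size $\delta\in[0,1]$ may depend on $n$. This is the triangular array regime proposed by Stoltenberg, Mykland and Zhang.

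For the lower bound we use the model
$$dX=\sigma\,dW^X,\qquad d\lambda=\lambda\,dW^\lambda,\qquad d\sigma^2=\psi(\sigma^2)\big\{(2+\sin B)\,dW^\lambda+\delta\,dB'\big\}.\tag{4.1}$$
The four Brownian motions are independent and $\sigma_0^2=2$. The function $\psi$ is smooth, positive on $(1,3)$ and zero elsewhere. Thus $\sigma^2$ stays in $(1,3)$. After modifying $c$ outside this range, Condition 3 holds with $H=(\sigma^2,B)$, uniformly in $\delta$. Equation (1.1) holds with $\beta=\psi(\sigma^2)(2+\sin B)/\lambda$ and $Z=\delta\int\psi(\sigma^2)\,dB'$.

**Corollary 4.1** (The gain from trading intensity). *(a) Assume Condition 1 and (1.1), where $\beta$ is adapted and*
$$\beta_s=\mathcal O(1),\qquad\beta_u-\beta_s=\mathcal O\big((u-s)^{1/2}\big),\qquad Z_u-Z_s=\mathcal O\big(\delta(u-s)^{1/2}+(u-s)\big).$$
*Then $\mathcal R(\check\sigma^2)^{1/2}\le C\max(n^{-1/6},\delta^{1/2}n^{-1/8})$.*

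*(b) In model (4.1), for every sequence $\delta=\delta_n$, no estimator has a root risk of smaller order.*

*Proof.* (a) By Itô's formula,
$$\int_s^u\beta\,d\lambda=\beta_s\lambda_s(\log\lambda_u-\log\lambda_s)+\mathcal O(u-s).$$
So Condition 2 holds with parameters $(2,\delta)$, and Theorem 2.5 applies.

(b) Take $k=2$ and $m=m_*$ in Proposition 3.2. The other entries of $c$ are constant, so (2.3) gives (i). Let $\mathsf b,\mathsf b'$ be the letters of $B,B'$, and let $2$ be the letter of $\log\lambda$. In the Itô–Taylor expansion of $\sigma^2$, every word containing $\mathsf b'$ has a coefficient of order $\delta$. Hence, for $u-s\le h$,
$$\sigma^2_u=\sum_{|v|\le2}L_v\sigma^2(U_s)S^v_{s,u}+\delta\psi(\sigma_s^2)S^{\mathsf b'}_{s,u}+\psi(\sigma^2_s)\cos(B_s)S^{\mathsf b2}_{s,u}+\mathcal O(\delta h+h^{3/2}).$$
The ratios $\delta^2h/r^2=\delta^2m^2/N$ and $h^2/r^2=m^3/N^2$ are both at most $8$, and one of them is at least $1$. This gives (ii). It also gives (iii), because on a short initial interval $\psi(\sigma_s^2)\cos B_s\ge\psi(2)/2$ with probability at least $1/2$, uniformly in $\delta$. ∎

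So intensity improves the rate as soon as $\delta\to0$, and the estimator need not know $\delta$. The improvement stops at $\delta\asymp n^{-1/12}$. Below that level, the unobserved movements of $\beta$ are the limiting factor.

Stoltenberg, Mykland and Zhang suggest the rate $n^{-1/4}$ for the reconstruction of $\int\beta\,d\lambda$. For a general semimartingale $\beta$, this cannot hold in integrated mean square. In (4.1) with $\delta=0$ the integral equals $\sigma^2-2$, and its optimal rate is $n^{-1/6}$. The exponent $1/4$ is instead the limit of the optimal exponents as the depth tends to infinity.

With $\delta=0$, model (4.1) has depth two. Theorem 3.3 then estimates their main target $[\sigma^2,\lambda]_T$ at the rate $n^{-1/6}$, in place of the usual $n^{-1/8}$.

## 5. Conclusion

In a smooth diffusion model, one integer determines the order of the best possible error for the spot covariance, and one model-free estimator attains it for all values of that integer. The same estimator makes optimal use, in rate, of an approximate relation between volatility and intensity.

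Our results concern continuous processes with bounded coefficients, and they identify rates but not constants or limit laws. Theorem 3.3 is an upper bound only, and its estimators use a lower bound on the depth.

## Appendix A. Proof of Lemma 2.1

In scheme (E), the claims follow from the Burkholder–Davis–Gundy (BDG) inequality and the Itô isometry.

In scheme (T), let $\mathcal H$ be the $\sigma$-field of all latent processes. Fix a cell $I$, and let $A$ be the time average of $G$ over $I$. Given $\mathcal H$, the count $\nu$ is Poisson with mean $\Lambda=n\int_I\lambda_t\,dt$. Since $\sup_t1/\lambda_t$ has all moments, $\Lambda^{-1}=\mathcal O(\Delta)$. Conditionally on $\mathcal H$,
$$\|1_{\nu>0}\log(\nu/\Lambda)\|_p+\|1_{\nu>0}\,\nu^{-1/2}\|_p\le C_p\Lambda^{-1/2},\qquad|E\,1_{\nu>0}\log(\nu/\Lambda)|\le C\Lambda^{-1},$$
and $P(\nu=0)\le C_p\Lambda^{-p}$. For $\Lambda\ge1$, these bounds follow by Taylor expansion on $\{|\nu/\Lambda-1|\le1/2\}$, whose complement has exponentially small probability. For $\Lambda<1$ they are immediate.

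Given $\mathcal H$ and $\nu>0$, the observed prices, taken in random order, are i.i.d. with mean $\int_IX\lambda/\int_I\lambda$. This mean, and $\log(\Lambda/(n|I|))$, differ from the two coordinates of $A$ by at most the squared oscillation of $G$ on $I$. That oscillation is $\mathcal O(\Delta^{1/2})$. Therefore
$$g-A=\mathcal O(\Delta^{1/2}),\qquad E[g\mid\mathcal H]-A=\mathcal O(\Delta).$$
The first three claims follow, since the drift is bounded.

Different cells are independent given $\mathcal H$. Thus, up to $\mathcal O(\Delta^{1/2})$, $E_{j-1}\xi_j$ is the symmetric part of
$$4\Delta^{-1}E_{j-1}\big[(A_3-A_2)(A_4-A_1)^\top\big].$$
Now $A_3-A_2=\int\phi\,dG$, where $\phi$ is the tent function of height one on cells 2 and 3. Also $A_4-A_1=\int\chi\,dG$, where $0\le\chi\le1$ and $\chi=1$ on those two cells. Since $\int\phi\chi\,dt=\Delta/4$, the Itô isometry gives the last claim. ∎

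## Appendix B. Two lemmas on iterated integrals

In the first lemma $v$ may contain hidden letters, for which we put $\hat G^{\mathsf b}=G^{\mathsf b}$.

**Lemma B.1.** *For every word $v$ and $i\le j\le i+2m$,*
$$\hat S^v_{i,j}-S^v_{i,j}=\mathcal O(h^{|v|/2}m^{-1/2}).$$

*Proof.* We use induction on the length of the word. The empty word is trivial. Suppose the claim holds for $v$, drop the index $i$, and put $\rho=h^{|v|/2}m^{-1/2}$. By BDG, $S^v$ varies by $\mathcal O(\rho)$ over two steps. Hence the increments of $\hat S^v$ are $\mathcal O(\rho)$, and $\hat S^v_{q-2}-S^v_t=\mathcal O(\rho)$ for $t$ in step $q$. We have
$$\hat S^{v\ell}_j-S^{v\ell}_j=\sum_{q=i+1}^j\int_{(q-1)\Delta}^{q\Delta}(\hat S^v_{q-2}-S^v_t)\,dG^\ell_t+\sum_{q=i+1}^j\hat S^v_{q-2}(\zeta^\ell_q-\zeta^\ell_{q-1}).$$
The first sum is $\mathcal O(\rho h^{|\ell|/2})$, by the inequalities of BDG and Minkowski. The second is present only for $1\le\ell\le d$. By summation by parts it equals
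$$\hat S^v_{j-2}\zeta^\ell_j-\hat S^v_{i-1}\zeta^\ell_i-\sum_{q=i+1}^{j-1}(\hat S^v_{q-1}-\hat S^v_{q-2})\,\zeta^\ell_q .$$
The boundary terms are $\mathcal O(h^{|v|/2}\Delta^{1/2})=\mathcal O(\rho h^{1/2})$. The coefficient of $\zeta_q^\ell$ is $\mathcal F_{q-1}$-measurable. Split $\zeta_q$ into a martingale difference and its conditional mean. By Lemma 2.1 and Burkholder's inequality, the remaining sum is $\mathcal O(\rho\sqrt{m\Delta}+\rho m\Delta)=\mathcal O(\rho h^{1/2})$. ∎

Let $\bar S_x=(h^{-|v|/2}S^v_{s,s+hx})_{|v|\le K}$ for $x\in[0,1]$, where $s=i\Delta$, and put $V=\int_0^1\bar S_x\bar S_x^\top dx$.

**Lemma B.2.** *We have $\hat V-V=\mathcal O(m^{-1/2})$ and $1/\lambda_{\min}(V)=\mathcal O(1)$.*

*Proof.* The first claim follows from Lemma B.1 and the bound $\bar S_x-\bar S_{x'}=\mathcal O(|x-x'|^{1/2})$.

For the second, note that the $\bar S^v$ are the iterated integrals of time and of $\bar G_x=h^{-1/2}(G_{s+hx}-G_s)$. This process has bounded drift and a diffusion matrix between $\underline cI$ and $\bar cI$. For a vector $a$, put $Y^a=a^\top\bar S$. Below, $R\ge1$ denotes an $\mathcal O(1)$ random variable that does not depend on $a$ and may change from line to line. Norms of paths are taken on $[0,1]$.

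We prove by induction on $K$ that $|a|\le R\|Y^a\|_{L^2}$ for all $a$. The case $K=0$ is trivial. For $K\ge1$, put $a(\ell)_v=a_{v\ell}$. Then
$$Y^a_x=a_\emptyset+\int_0^xY^{a(0)}_t\,dt+\sum_{\ell=1}^d\int_0^xY^{a(\ell)}_t\,d\bar G^\ell_t ,\tag{B.1}$$
and the induction hypothesis applies to each $a(\ell)$.

Let $|a|=1$, and suppose that $\|Y^a\|_{L^2}\le y$ for some $y\in(0,1]$. By Kolmogorov's criterion, all the $\bar S^v$ have $C^{1/3}$ norm at most $R$. Interpolation gives $\|Y^a\|_\infty\le Ry^{2/5}$. In particular, $|a_\emptyset|\le Ry^{2/5}$.

The realised covariation of $\bar S^v$ and $\bar S^{v'}$ on a grid with $M$ equal steps differs from their quadratic covariation by $\mathcal O(M^{-1/2})$. Summing $p$th moments over $M$, with $p>6$, shows that this difference is at most $RM^{-1/3}$ for all $M$ simultaneously. By bilinearity and ellipticity,
$$\underline c\sum_{\ell=1}^d\|Y^{a(\ell)}\|_{L^2}^2\le[Y^a,Y^a]_1\le4M\|Y^a\|_\infty^2+RM^{-1/3}.$$
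Take $M=\lceil y^{-3/5}\rceil$. The induction hypothesis gives $|a(\ell)|\le Ry^{1/10}$ for $\ell\ge1$.

The stochastic integrals in (B.1) equal $\sum_va_{v\ell}\bar S^{v\ell}$, so they are at most $Ry^{1/10}$ in supremum norm. The same bound therefore holds for $\int_0^\cdot Y^{a(0)}dt$. Averaging $Y^{a(0)}$ over intervals of length $\varepsilon\le1/2$ gives
$$\|Y^{a(0)}\|_\infty\le Ry^{1/10}/\varepsilon+R\varepsilon^{1/3}.$$
With $\varepsilon=y^{3/40}/2$, the induction hypothesis yields $|a(0)|\le Ry^{1/40}$. Altogether $1=|a|\le Ry^{1/40}$, that is, $y\ge R^{-40}$. ∎

## Appendix C. Proofs of Theorems 2.4 and 2.5

*Proof of Theorem 2.4.* Let $\Omega_0=\{\lambda_{\min}(\hat V)\ge m^{-1/4}\}$. Use the inequality $\lambda_{\min}(V)\le\lambda_{\min}(\hat V)+\|\hat V-V\|$ and Lemma B.2. On $\Omega_0$,
$$\|\hat V^{-1}\|\le\|V^{-1}\|\big(1+m^{1/4}\|\hat V-V\|\big)=\mathcal O(1).$$
Off $\Omega_0$,
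$$1\le\|V^{-1}\|\big(m^{-1/4}+\|\hat V-V\|\big)=\mathcal O(m^{-1/4}).$$
Hence $P(\Omega_0^c)\le C_pm^{-p}$ for every $p$.

Put $\varrho=m^{-1/2}+\delta h^{1/2}+h^{k/2}$. Let $\gamma_v=h^{|v|/2}\theta^v_i$ for $|v|<k$, and $\gamma_v=0$ otherwise. By Condition 2 and Lemma B.1, we have $x_q=\mathcal O(1)$ and $\theta_q=\gamma^\top x_q+\mathcal O(\varrho)$ for $i\le q\le i+2m$. By Lemma 2.1,
$$\xi^\theta_{q+1}=\gamma^\top x_q+e_{q+1}+\mathcal O(\varrho),\qquad e_{q+1}=\xi^\theta_{q+1}-E_q\xi^\theta_{q+1}=\mathcal O(1).$$
Since $x_q$ is $\mathcal F_q$-measurable, Burkholder's inequality gives $m^{-1}\sum_qx_qe_{q+1}=\mathcal O(m^{-1/2})$. So $(\hat\gamma-\gamma)1_{\Omega_0}=\mathcal O(\varrho)$. Also $\gamma1_{\Omega_0^c}=\mathcal O(m^{-1/2})$. We conclude that
$$\hat\gamma-\gamma=\mathcal O(\varrho),\qquad\hat\gamma^\top x_q-\theta_q=\mathcal O(\varrho)\quad(i\le q\le i+2m).\tag{C.1}$$

This proves the first claim. For $m=m_*$ we have $\varrho\le Cr_N(k,\delta)$. The shortened windows at the start add at most $C\Delta\log N$ to the left side of (2.3), and this is smaller than $Cr_N(k,\delta)^2$. ∎

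*Proof of Theorem 2.5.* Call a maximal run of indices with the same value $M_j=M$ an epoch. At every index $j$ of an epoch, except possibly the last, $|\xi^\theta_{j+1}|\le M$. For such $j$, the function $x\mapsto\exp\{-(\xi^\theta_{j+1}-x)^2/(8M^2)\}$ is concave on $[-M,M]$. By Jensen's inequality,
$$\exp\Big\{-\frac{(\xi^\theta_{j+1}-\check\theta_j)^2}{8M^2}\Big\}\ge\sum_\alpha w_j^\alpha\exp\Big\{-\frac{(\xi^\theta_{j+1}-\hat\theta^\alpha_j)^2}{8M^2}\Big\}.$$
The product of the right sides over these indices telescopes. There are at most $N^2$ candidates. So on these indices the total squared prediction error of $\check\theta$ exceeds that of any candidate by at most $16M^2\log N$.

The last index of an epoch costs at most $4M_N^2$, and there are at most $1+\log_2M_N$ epochs. Hence, for every $\alpha$,
$$\sum_{j=1}^{N-1}(\xi^\theta_{j+1}-\check\theta_j)^2\le\sum_{j=1}^{N-1}(\xi^\theta_{j+1}-\hat\theta^\alpha_j)^2+CM_N^3\log N .$$
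Since $\xi_j=\mathcal O(1)$, the last term has expectation at most $C_\varepsilon N^\varepsilon$ for every $\varepsilon>0$.

Both estimators are $\mathcal F_j$-measurable. After taking expectations, we may therefore replace $\xi^\theta_{j+1}$ on both sides by $E_j\xi^\theta_{j+1}=\theta_j+\mathcal O(\Delta^{1/2})$. This gives
$$\mathcal R(\check\theta)^{1/2}\le\min_\alpha\mathcal R(\hat\theta^\alpha)^{1/2}+C_\varepsilon N^{(\varepsilon-1)/2}.$$
For large $N$, the pair $(m_*,k-1)$ is a candidate and clipping does not increase its error. Apply (2.3), and take $\varepsilon=1/(k+1)$. ∎

## Appendix D. Proof of Proposition 3.2

Project the estimator $\hat c_j$ of hypothesis (i) on the convex set $\{\underline cI\le c\le\bar cI\}$. This does not increase its error.

### D.1. A reference law

**Lemma D.1.** *There are an adapted sequence $Y_1,\dots,Y_N$, with the data of step $j$ a function of $Y_j$, and transition kernels $Q_j(\cdot\mid Y_1,\dots,Y_{j-1})$, such that*
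$$D_j=E\,\mathrm{KL}\big(\mathcal L(Y_j,B_j-B_{j-1}\mid\mathcal F_{j-1})\,\big\|\,Q_j\otimes N(0,\Delta I)\big)$$
*satisfies $\sum_jD_j\le C/h$.*

*Proof for scheme (T).* Define $\tilde G$ by $\tilde G_0=G_0$ and, on step $j$,
$$d\tilde G_t=\hat c_{j-1}^{1/2}\,dW_t+\Delta^{-1}J_t\,dt,\qquad J=G-\tilde G .$$
Let $Y_j$ consist of the path of $\tilde G$ and the data in step $j$. Under $Q_j$, let $\tilde G$ continue as a Brownian motion with covariance $\hat c_{j-1}$, and let the trades be generated from $\tilde G$ in place of $G$.

We bound $D_j$ by the chain rule. A Brownian motion with an adapted drift $u$ has divergence at most $\frac12E\int|u_t|^2dt$ from Wiener measure (Föllmer, 1985). So the path of $(\tilde G,B)$ contributes at most $C\Delta^{-2}E\int|J_t|^2dt$, the integral being over step $j$.

By convexity, the trades contribute at most the expected divergence between the marked Poisson laws generated by $G$ and by $\tilde G$. With $J=(J',J'')$, this divergence is at most
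$$n\int\lambda_t\big\{e^{-J_t''}-1+J_t''+C(J'_t)^2\big\}\,dt\le C\Delta^{-2}\int\lambda_te^{|J_t|}|J_t|^2\,dt .$$

Write $\hat c_u=\hat c_{j-1}$ for $u$ in step $j$. Then
$$J_t=\int_0^te^{-(t-u)/\Delta}\big\{\mu_u\,du+(c_u^{1/2}-\hat c_u^{1/2})\,dW_u\big\}.$$
The integrands are bounded, so $\lambda_te^{|J_t|}=\mathcal O(1)$. By BDG,
$$\|J_t\|_4^2\le C\Delta^2+C\int_0^te^{-2(t-u)/\Delta}\|c_u-\hat c_u\|_4^2\,du .$$
Therefore
$$\sum_jD_j\le C\Delta^{-2}\int_0^T\|J_t\|_4^2\,dt\le C\Big(1+\sum_{j=0}^{N-1}\|c_j-\hat c_j\|_4^2\Big)\le C/h .$$

*Proof for scheme (E).* Take $Y_j=G_j$ and $Q_j=N(G_{j-1},\Delta\hat c_{j-1})$. It suffices to show that
$$D_j\le C\big(\Delta+E|c_{j-1}-\hat c_{j-1}|^2\big).\tag{D.1}$$
We work conditionally on $\mathcal F_s$, where $s=(j-1)\Delta$. The process $\Xi=(G,B)$, of dimension $d_*$ say, is driven by $(W,B)$ with coefficient $\varsigma=\mathrm{diag}(c^{1/2},I)$.

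Put $\tau_p=2^{-p}\Delta$ and $t_p=s+\Delta-\tau_p$. Let $\Xi^{[M]}$ be the value at time $s+\Delta$ obtained by freezing $\varsigma$, and dropping the drift, from time $t_M$ on. Write $\mathrm{Ent}$ for averaged conditional differential entropy. Since $E\log\det c_{t_M}=\log\det c_s+O(\Delta)$,
$$\mathrm{Ent}(\Xi^{[M]}\mid\mathcal F_{t_M})=\tfrac{d_*}2\log(2\pi e\tau_M)+\tfrac12\log\det c_s+O(\Delta).$$

Fix $p<M$. Let $z$ and $z'$ be the increments of $(W,B)$ over the two halves of $[t_p,s+\Delta]$, and write
$$\varsigma_{t_p}^{-1}(\Xi^{[M]}-\Xi_{t_p})=z+z'+R .$$
Given $\mathcal F_{t_p}$, the increments of $\varsigma$ and $\mu$ over this interval have mean and second moment $O(\tau_p)$. By the Itô isometry, $E|R|^2$ and $E[(z-z')^\top R]$ are both $O(\tau_p^2)$. Thus $\frac12(z+z'+R)$ estimates $z$ with mean squared error at most $\frac14d_*\tau_p(1+C\tau_p)$.

Now $z\sim N(0,\frac12\tau_pI)$, and the Gaussian law maximises entropy for a given second moment. Hence the mutual information satisfies
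$$\mathrm{Ent}(\Xi^{[M]}\mid\mathcal F_{t_p})-\mathrm{Ent}(\Xi^{[M]}\mid\mathcal F_{t_{p+1}})\ge I(\Xi^{[M]};z\mid\mathcal F_{t_p})\ge\tfrac{d_*}2\log2-C\tau_p .$$
Summing over $p<M$ gives
$$\mathrm{Ent}(\Xi^{[M]}\mid\mathcal F_s)\ge\tfrac{d_*}2\log(2\pi e\Delta)+\tfrac12\log\det c_s-C\Delta .$$

The second moment matrix of $\Xi^{[M]}-\Xi_s$ is $\Delta\varsigma_s^2+O(\Delta^2)$. So the divergence of the law of $\Xi^{[M]}$ from $Q_j\otimes N(0,\Delta I)$ is at most
$$\tfrac12\big\{\mathrm{tr}(\hat c_{j-1}^{-1}c_s)-d-\log\det(\hat c_{j-1}^{-1}c_s)\big\}+C\Delta\le C\big(|c_s-\hat c_{j-1}|^2+\Delta\big).$$
As $M\to\infty$, $\Xi^{[M]}\to\Xi_{s+\Delta}$ in $L^2$. Divergence is lower semicontinuous under weak convergence, and (D.1) follows. ∎

### D.2. The data hold bounded information per window

Use the windows $\{i,\dots,i+m-1\}$ with $i=1,1+m,1+2m,\dots$ and $i+m\le N$. Let $B^{(i)}$ be the vector of increments of $B$ over steps $i+1,\dots,i+m$. Put $Y=(Y_1,\dots,Y_N)$ and
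$$I_i=I(B^{(i)};Y\mid\mathcal F_i).$$

Let $\Phi_j$ be the expected divergence of $\mathcal L(Y_{j+1},\dots,Y_N\mid\mathcal F_j)$ from the law obtained by running $Q_{j+1},\dots,Q_N$. We claim that
$$\Phi_i+I_i\le\sum_{j=i+1}^{i+m}D_j+\Phi_{i+m}.\tag{D.2}$$
Given $\mathcal F_i$, the vector $B^{(i)}$ is Gaussian. So the left side is the expected divergence of $\mathcal L(B^{(i)},Y_{i+1},\dots,Y_N\mid\mathcal F_i)$ from the product of that Gaussian law and the reference law. Expand this divergence by the chain rule, one step at a time up to $i+m$. By convexity, each term can only increase when we condition on the whole $\sigma$-field at the start of its step. This proves (D.2).

The same argument gives $0\le\Phi_j\le\sum_{q>j}D_q<\infty$. Summing (D.2) over the windows, we obtain
$$\sum_iI_i\le\sum_jD_j\le C/h .\tag{D.3}$$

### D.3. A small error would require more information

Fix an estimator $\tilde\theta$ and a window $i$. Let $\theta^*_j$ be the sum of the two main terms in hypothesis (ii), at $s=i\Delta$ and $u=j\Delta$, with each $S$ replaced by $\hat S$. Since $\Delta^{1/2}=h^{1/2}r$, Lemma B.1 gives $\|\theta^*_j-\theta_j\|_2=o(r)$ uniformly.

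Write $\|f\|_{(i)}^2=m^{-1}\sum_{j=i}^{i+m-1}f_j^2$, and let $\hat V$ be the matrix in (2.2) with $K=k+1$. By Lemma B.2, we can fix $\kappa_1>0$ such that $P(\lambda_{\min}(\hat V)<\kappa_1^2)\le\kappa/4$ for large $n$. For $\varepsilon>0$, define
$$\mathcal A_i=\big\{|a_i|\ge\kappa,\ \ \lambda_{\min}(\hat V)\ge\kappa_1^2,\ \ \|\tilde\theta-\theta^*\|_{(i)}\le2\varepsilon r\big\}.$$
This event is determined by $\mathcal F_i$, $Y$ and $B^{(i)}$. Let $P_i$ be the law under which $B^{(i)}$ is independent of $(\mathcal F_i,Y)$, with both marginals unchanged. Then $\mathrm{KL}(P\|P_i)=I_i$.

Let $d_B$ be the dimension of $B$. On $\{|a_i|\ge\kappa\}$, choose in an $\mathcal F_i$-measurable way a hidden letter $\mathsf b$ with $\sum_v(a_i^{\mathsf bv})^2\ge\kappa^2/d_B$. Decompose that coordinate of $B^{(i)}$ into a discrete bridge and its normalised total increment $z\sim N(0,1)$. Under $P_i$, the variable $z$ is independent of $\mathcal F_i$, of $Y$, of the bridge and of the other coordinates of $B^{(i)}$.

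Each of the increments contains the term $zh^{-1/2}\Delta$, and $\hat S^{\mathsf bv}$ is linear in the increments. Hence
$$\theta^*_j=(\text{terms free of }z)+rzf_j,\qquad f_j=\sum_{|v|<k}a_i^{\mathsf bv}\,h^{-|0v|/2}\hat S^{0v}_{i,j}.$$
The words $0v$ are distinct and have weight at most $k+1$. So the first two conditions in $\mathcal A_i$, which do not involve $z$, imply $\|f\|_{(i)}\ge\kappa\kappa_1d_B^{-1/2}$. The third condition then confines $z$ to an interval of length at most $\pi_\varepsilon=4\varepsilon d_B^{1/2}/(\kappa\kappa_1)$. Thus $P_i(\mathcal A_i)\le\pi_\varepsilon$.

For $\pi_\varepsilon<1$, the data processing inequality for the indicator of $\mathcal A_i$ gives
$$P(\mathcal A_i)\log(1/\pi_\varepsilon)\le I_i+\log2 .$$
At least $c_0/h$ windows start in the interval of hypothesis (iii), for some $c_0>0$. By (D.3), we can fix $\varepsilon$, independently of $n$ and $\tilde\theta$, so that the average of $P(\mathcal A_i)$ over these windows is at most $\kappa/4$. For each of them,
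$$P\big(\|\tilde\theta-\theta\|_{(i)}>\varepsilon r\big)\ge\kappa-\kappa/4-P(\mathcal A_i)-o(1).$$
Consequently
$$\mathcal R(\tilde\theta)\ge h\sum_iE\|\tilde\theta-\theta\|^2_{(i)}\ge c_0\,\varepsilon^2r^2\big(\kappa/2-o(1)\big),$$
uniformly in $\tilde\theta$. ∎

## Appendix E. Proof of Theorem 3.3

Put $r=m^{-1/2}$. Then $r\asymp h^{k/2}$ and $\Delta^{1/2}=rh^{1/2}$. By (C.1),
$$\hat c_j-c_j=\mathcal O(r),\qquad\hat\theta^v-L_v\theta(U_i)=\mathcal O(rh^{-|v|/2}).$$
In particular, $\hat\theta^v=\mathcal O(1)$ for $|v|<k$. The function $L_\ell\theta$ has depth at least $k-1$ for $1\le\ell\le d$. So (2.1) and Lemma B.1 give
$$\hat\beta_j-\beta_j=\mathcal O(rh^{-1/2}).\tag{E.1}$$
The at most $2m$ edge indices, where $\eta_j$ is set to zero, therefore contribute $\mathcal O(rh^{1/2})$ to either error. Replacing the integrals by Riemann sums costs $\mathcal O(\Delta^{1/2})$.

Fix $m<j\le N-m$, and let $s=j\Delta$. The coefficients $\hat\theta^v$ are $\mathcal F_j$-measurable. For $s\le u\le s+h$, put
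$$R_u=\theta_u-\sum_{|v|<k}\hat\theta^vS^v_{i\Delta,u}.$$
Then $R_u=\mathcal O(r)$. By Lemmas 2.1 and B.1,
$$\xi^\theta_{j+q+1}-\hat\pi_{j,j+q}=e_{j+q+1}+R_{j+q}+\mathcal O(\Delta^{1/2}),$$
with $e$ as in Appendix C. Since $\hat G_{j+q}-\hat G_j=\mathcal O(h^{1/2})$, it follows that
$$\eta_j=\frac1{hm}\sum_qw(q/m)(\hat G_{j+q}-\hat G_j)\,e_{j+q+1}+\frac1{hm}\sum_qw(q/m)(G_{j+q}-G_j)R_{j+q}+\mathcal O(r).$$
The first sum is a martingale sum with $\mathcal F_j$-conditional mean zero. Both terms are $\mathcal O(rh^{-1/2})$.

To find the conditional mean of the second term, consider $\phi(x)=E_j[(G_{s+x}-G_s)R_{s+x}]$. The process $U$, together with the iterated integrals, is a diffusion. Its generator preserves the class of polynomials in $G-G_s$ and the iterated integrals whose coefficients are functions of $U$ with bounded derivatives of all orders. Applying Dynkin's formula $k+1$ times gives
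$$\phi(x)=\sum_{p=1}^k\phi_px^p+\mathcal O(x^{k+1}),\qquad\phi_p=\mathcal O(1).$$
The coefficient of $dG^\ell$ in $dR$ at time $s$ is
$$\beta^\ell_j-\sum_v\hat\theta^{v\ell}S^v_{i,j}=\beta^\ell_j-\hat\beta^\ell_j+\mathcal O(\Delta^{1/2}).$$
By the product rule,
$$\phi_1=\mu_sR_s+c_j(\beta_j-\hat\beta_j)+\mathcal O(\Delta^{1/2})=c_j(\beta_j-\hat\beta_j)+\mathcal O(r).$$
Moreover, $m^{-1}\sum_qw(q/m)(q/m)^p=1\{p=1\}+O(1/m)$ for $1\le p\le k$. We conclude that
$$E_j\eta_j=c_j(\beta_j-\hat\beta_j)+\mathcal O(r),\qquad\eta_j=\mathcal O(rh^{-1/2}).$$

The summands of the two estimators thus have conditional means
$$c_j\beta_j+\mathcal O(r)\qquad\text{and}\qquad\beta_j^\top c_j\beta_j-(\beta_j-\hat\beta_j)^\top c_j(\beta_j-\hat\beta_j)+\mathcal O(r).$$
By (E.1), the quadratic term is $\mathcal O(r^2/h)$. This is $\mathcal O(r)$ because $k\ge2$.

The centred summands are $\eta_j-E_j\eta_j$ and $2\hat\beta_j^\top(\eta_j-E_j\eta_j)$. They are $\mathcal O(rh^{-1/2})$ and $\mathcal F_{j+m}$-measurable, and they have $\mathcal F_j$-conditional mean zero. Summands whose indices differ by at least $m$ are therefore orthogonal. Their sum, multiplied by $\Delta$, has squared $L^2$ norm at most
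$$C\Delta^2Nm\,r^2/h=Cr^2 .$$
This proves the first assertion.

Finally, $[\theta,\lambda]_T=\int_0^T\lambda_t\,d[\theta,\log\lambda]_t$. The weight $\hat\lambda_j$ is $\mathcal F_j$-measurable. It is a normalised Poisson count unless the cell is empty, so $\hat\lambda_j=\lambda_j+\mathcal O(\Delta^{1/2})$. The same argument applies to the weighted sum. ∎
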